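\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Anisotropic Minkowski Content of Rectifiable Sets by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fry\v{s}'s formula for the $k$-dimensional Minkowski content of a rectifiable set with respect to an arbitrary convex body. First, we write the volume of a Minkowski sum as an integral of a reciprocal multiplicity. Fatou's lemma then gives the lower bound. Bounded convergence gives the upper bound, apart from the contribution of points near which the set has little mass.

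We then show that this contribution vanishes under the AFP-$k$-condition relative to a subspace, for compact $k$-rectifiable sets, and for sets of finite measure that satisfy the formula for one full-dimensional body. This recovers all three of Fry\v{s}'s main results. No earlier theorem on Minkowski content is used, not even in the isotropic case.
\end{abstract}

\section*{Introduction}

Fix integers $1\le k\le n-1$. Let $C\subseteq\R^n$ be a \emph{convex body}, by which we mean a nonempty compact convex set of any dimension. The \emph{$k$-dimensional $C$-anisotropic Minkowski content} of a set $S\subseteq\R^n$ is
\[
\mathcal M^k_C(S)\coloneqq\lim_{r\to0_+}\frac{\lambda^n(S\oplus rC)}{\omega_{n-k}r^{n-k}},
\]
provided the limit exists in $[0,\infty]$. For a rectifiable set $S$ with approximate tangent spaces $T_x$, the question is whether the limit exists and
\begin{equation}\label{formula}
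\mathcal M^k_C(S)=\frac1{\omega_{n-k}}\int_S\cH^{n-k}\big(P_{T_x^\perp}(C)\big)\dd\cH^k(x).
\end{equation}

When $C$ is the unit ball, the right-hand side is $\cH^k(S)$. In this case \eqref{formula} is classical for compact $k$-rectifiable sets; see Federer \cite[3.2.39]{federer}. Ambrosio, Fusco and Pallara \cite[Theorem 2.104]{afp} obtained it for compact countably $\cH^k$-rectifiable sets under a lower density bound, now called the AFP-condition.

In codimension one, Lussardi and Villa \cite[Theorem 3.4]{lv} replaced the ball by any full-dimensional convex body. Kiderlen and Rataj \cite[Theorem 8]{kr} then treated bodies contained in a subspace $L$, under a weaker condition adapted to $L$. Its version for general $k$, due to Fry\v{s} \cite{frys}, asks for a constant $\gamma>0$ and a Radon measure $\mu\ll\cH^k$ such that, with $m=\dim L$,
\begin{equation}\label{AFP}
\mu\big(B(x,r)\big)\ge\gamma r^{k+m-n}\,\cH^{n-m}\Big(P_{L^\perp}\big(S\cap B(x,r)\big)\Big),\qquad x\in S,\ r\in(0,1).
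\end{equation}
This is the \emph{AFP-$k$-condition relative to $L$}. Fry\v{s} proved \eqref{formula} in each of the following situations.
\begin{itemize}
\item[(A)] $S$ is compact and $k$-rectifiable, and $C$ is arbitrary.
\item[(B)] $S$ is closed and countably $\cH^k$-rectifiable, $\cH^k(S)<\infty$, condition \eqref{AFP} holds with a finite $\mu$, and $C\subseteq L$.
\item[(C)] $S$ is countably $\cH^k$-rectifiable, \eqref{formula} holds for some full-dimensional convex body, and $C$ is full-dimensional.
\end{itemize}
The proof in \cite{frys} starts with convex sets $S$ and passes to compact subsets of $\mathcal C^1$ graphs by two separate grid constructions, with errors controlled through mixed volumes. The lower bound is carried over to lower-dimensional $C$ by slicing, the coarea formula and a Jacobian identity. Statement (A) also relies on a summation theorem from \cite{frys2} and on the quoted fact that compact $k$-rectifiable sets satisfy the AFP-condition.

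\medskip

In this paper we prove (A), (B) and (C) without any of these steps. The idea is easiest to see for a bounded open convex set $G$ in place of $C$. Let $\sigma=\cH^k|_S$ be finite, with support $S$. The translates $x+rG$, $x\in S$, cover a point $z$ with multiplicity $\sigma(z-rG)$. Dividing by this multiplicity gives the exact identity
\[
\frac{\lambda^n(S\oplus rG)}{r^{n-k}}=\int_S\int_G\frac{r^k}{\sigma\big(x+r(u-G)\big)}\dd u\dd\sigma(x).
\]
By the defining property of $T_x$, the integrand tends to $1/\cH^k\big(G\cap(u+T_x)\big)$. This function has integral $1$ over every nonempty section of $G$ parallel to $T_x$. Its integral over $G$ is therefore the volume of the projection appearing in \eqref{formula}. Most of the proof consists in justifying the passage to the limit.

Weighting by reciprocal multiplicity is an old way to measure a union; a discrete form underlies the coverage algorithms of Karp, Luby and Madras \cite{klm}. Our contribution is to combine it with the blow-up of $\sigma$ to obtain both bounds. Our estimates of the remainder follow earlier work. Splitting off a remainder and covering it by balls of bounded overlap goes back to \cite{afp}, and the form used in Theorem \ref{thmB} comes from \cite{kr,frys}. The separate treatment of the critical points of a Lipschitz map in Theorem \ref{thmA} is classical \cite{federer,afp}. The subtraction argument in Theorem \ref{thmC} is adapted from \cite{frys1,frys}.

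\medskip

Section \ref{secPrelim} lists the textbook facts we need, and Section \ref{secIdentity} proves the volume identity.

Section \ref{secMain} derives the lower and upper bounds and then proves (B) and (A). It also recovers the result of \cite{frys} that no density condition is needed when $\dim C\le n-k$.

Section \ref{secChoice} proves (C).

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}

We write $\lambda^n$ for outer Lebesgue measure, $\cH^s$ for Hausdorff measure, and $\omega_j$ for the volume of the unit ball of $\R^j$. The closed and open balls are $B(x,r)$ and $U(x,r)$. Further, $\oplus$ is Minkowski addition, $P_L$ is the orthogonal projection onto $L$, and $\chi_A$ is the characteristic function of $A$. For $r>0$, $x\in\R^n$ and a Borel measure $\nu$, put
\[
V_r(A)\coloneqq r^{k-n}\lambda^n(A)\qquad\text{and}\qquad\nu_{x,r}(A)\coloneqq r^{-k}\nu(x+rA).
\]
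Unless stated otherwise, limits are taken as $r\to0_+$. Convergence theorems for integrals are applied along arbitrary sequences of radii.

\subsection{Geometric Measure Theory}

An $\cH^k$-measurable set is \emph{$k$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^k$. It is \emph{countably $\cH^k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover $\cH^k$-almost all of it.

\begin{theorem}[{\cite[p.~80, Theorem 2.83, Definition 2.86, Remark 2.87]{afp}}]\label{structure}
Let $S\subseteq\R^n$ be countably $\cH^k$-rectifiable.
\begin{itemize}
\item[\textup{(i)}] Up to an $\cH^k$-null set, $S$ is the union of pairwise disjoint compact sets $S_1,S_2,\dots\subseteq S$, where $S_i$ lies in a $k$-dimensional $\mathcal C^1$ submanifold $M_i$. For almost every $x\in S_i$, the approximate tangent space $T_x$ of $S$ is the tangent space of $M_i$ at $x$. A measurable subset of $S$ has the same approximate tangent space as $S$ at almost all of its points.
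\item[\textup{(ii)}] If $\sigma\coloneqq\cH^k|_S$ is finite, then for $\cH^k$-almost every $x\in S$,
\begin{equation}\label{blowup}
\int\phi\dd\sigma_{x,r}\to\int_{T_x}\phi\dd\cH^k\qquad\text{for all }\phi\in\mathcal C_c(\R^n).
\end{equation}
\end{itemize}
\end{theorem}

We call $x\in S$ \emph{regular} if \eqref{blowup} holds. At a regular point, $\sigma_{x,r}(A)\to\cH^k(T_x\cap A)$ for every bounded Borel set $A$ with $\cH^k(T_x\cap\partial A)=0$; see \cite[Proposition 1.62]{afp}. In particular,
\begin{equation}\label{density}
r^{-k}\sigma\big(B(x,r)\big)\to\omega_k.
\end{equation}
The Lebesgue density theorem, applied in charts of $M_i$, gives
\begin{equation}\label{lebesgue}
\cH^k\big(B(x,r)\cap M_i\setminus S_i\big)=o(r^k)\qquad\text{for $\cH^k$-almost every }x\in S_i.
\end{equation}

We also use the extendability and almost everywhere differentiability of Lipschitz maps, and the area formula \cite[3.2.3, 3.2.20]{federer}. The latter states that if $E$ is a Borel subset of a $d$-dimensional $\mathcal C^1$ submanifold $M$ of a Euclidean space, $d\le n$, and $f\colon M\to\R^n$ is Lipschitz, then
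\[
\int_EJ_df\dd\cH^d=\int_{\R^n}\cH^0\big(E\cap f^{-1}(\{y\})\big)\dd\cH^d(y).
\]

\subsection{Convex Bodies}

The boundary of a convex subset of $\R^d$ is $\lambda^d$-null. A linear map takes the relative interior of a convex set onto the relative interior of its image \cite[Theorem 6.6]{rock}.

For a countably $\cH^k$-rectifiable set $S$ and a bounded convex set $C$, let
\[
I_S(C)\coloneqq\int_S\cH^{n-k}\big(P_{T_x^\perp}(C)\big)\dd\cH^k(x).
\]
Formula \eqref{formula} says that $V_r(S\oplus rC)\to I_S(C)$. Its validity is not affected by translating or dilating $C$.

\section{A Volume Identity}\label{secIdentity}

\begin{lemma}\label{identity}
Let $\nu$ be a finite Borel measure on $\R^n$, let $G\subseteq\R^n$ be bounded and open, and let $r>0$. For every Borel set $A\subseteq\R^n$,
\[
V_r\big(\{z\in A:\nu(z-rG)>0\}\big)=\int\!\!\int_G\frac{\chi_A(x+ru)}{\nu_{x,r}(u-G)}\dd u\dd\nu(x).
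\]
\end{lemma}

\begin{proof}
The function $g(z)\coloneqq\nu(z-rG)=\int\chi_{x+rG}(z)\dd\nu(x)$ is lower semicontinuous, and it is positive on $x+rG$ whenever $x\in\spt\nu$. By Tonelli's theorem,
\[
\lambda^n\big(A\cap\{g>0\}\big)=\int_{A\cap\{g>0\}}\int\frac{\chi_{x+rG}(z)}{g(z)}\dd\nu(x)\dd z=\int_{\spt\nu}\int_{x+rG}\frac{\chi_A(z)}{g(z)}\dd z\dd\nu(x).
\]
Now substitute $z=x+ru$ and use $g(x+ru)=r^k\nu_{x,r}(u-G)$.
\end{proof}

For $\nu=\sigma$, the denominator has an explicit limit.

\begin{lemma}\label{sections}
Let $S$ be countably $\cH^k$-rectifiable with $\sigma=\cH^k|_S$ finite, let $x$ be a regular point, and put $T=T_x$. Let $G$ be bounded, open and convex, and write $G_y\coloneqq G\cap(y+T)$ for $y\in T^\perp$. Then
\begin{equation}\label{denominator}
\sigma_{x,r}(u-G)\to\cH^k(G_y)\in(0,\infty)\qquad\text{for every }u\in G_y,
\end{equation}
and consequently
\begin{equation}\label{projection}
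\int_G\lim_{r\to0_+}\frac1{\sigma_{x,r}(u-G)}\dd u=\cH^{n-k}\big(P_{T^\perp}(G)\big).
\end{equation}
\end{lemma}

\begin{proof}
The open convex set $u-G$ contains $0$. Hence $T\cap\partial(u-G)$ is the boundary in $T$ of the convex set $T\cap(u-G)$, and so is $\cH^k$-null. Thus $\sigma_{x,r}(u-G)\to\cH^k\big(T\cap(u-G)\big)$. The isometry $t\mapsto u-t$ maps $T\cap(u-G)$ onto $G_y$, which proves \eqref{denominator}. The integrand in \eqref{projection} therefore has integral $1$ over each nonempty $G_y$, and Fubini's theorem gives \eqref{projection}.
\end{proof}

\section{Anisotropic Minkowski Content of Rectifiable Sets}\label{secMain}

\subsection{The Lower Bound}

If $C$ is full-dimensional, the lower bound follows at once from the two lemmata and Fatou's lemma, with $G$ the interior of $C$. To cover all dimensions, we check in addition that the numerator in Lemma \ref{identity} tends to $1$ on the relevant sections.

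\begin{proposition}[Lower bound]\label{lower}
For every countably $\cH^k$-rectifiable set $S\subseteq\R^n$ and every convex body $C$,
\[
\liminf_{r\to0_+}V_r(S\oplus rC)\ge I_S(C).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{structure}(i) and monotone convergence, we may assume that $S=S_1\cup\dots\cup S_N$. Then $S\oplus rC$ is compact and $\sigma=\cH^k|_S$ is finite. Assume also that $0\in C$, put $L\coloneqq\spn(C)$, and let $G$ be an open ball containing $C$. By Lemma \ref{identity} and Fubini's theorem,
\[
V_r(S\oplus rC)\ge\int_S\int_{P_{T_x^\perp}(C)}\bigg[\int_{G\cap(y+T_x)}\frac{\chi_{S\oplus rC}(x+ru)}{\sigma_{x,r}(u-G)}\dd\cH^k(u)\bigg]\dd\cH^{n-k}(y)\dd\cH^k(x).
\]
By Fatou's lemma, it suffices to show that the bracket has lower limit at least $1$ for almost every $x$ and almost every $y$.

Fix a regular point $x\in S_i$ at which \eqref{lebesgue} holds and $T\coloneqq T_x$ is the tangent space of $M_i$. If $T+L\ne\R^n$, then $P_{T^\perp}(C)$ is $\cH^{n-k}$-null and there is nothing to prove. Otherwise $L$ contains a linear complement $W$ of $T$. By the inverse function theorem, $M_i$ has near $x$ a $\mathcal C^1$ parametrization
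\[
t\mapsto x+t+h(t),\qquad t\in T\text{ near }0,\quad h(t)\in W,\quad h(t)=o(|t|).
\]
It is bi-Lipschitz near $0$, so by \eqref{lebesgue} the set $E\coloneqq\{t:x+t+h(t)\in S_i\}$ has density $1$ at $0$ in $T$.

Almost every $y\in P_{T^\perp}(C)$ is the projection of some $c\in\relint(C)$. For such $y$, write the points of $G_y=G\cap(y+T)$ as $u=c+t$, where $t\in T$ and $|t|\le\diam G$. The vectors $h(rt)/r$ lie in $L$ and tend to $0$ uniformly in these $t$. Hence, for all small $r$,
\[
x+ru=\big(x+rt+h(rt)\big)+r\Big(c-\frac{h(rt)}r\Big)\in S\oplus rC\qquad\text{whenever }rt\in E.
\]
So the numerator in the bracket tends to $1$ in $\cH^k$-measure on $G_y$. By \eqref{denominator}, the whole integrand tends in measure to $1/\cH^k(G_y)$. Fatou's lemma for convergence in measure shows that the bracket has lower limit at least $1$.
\end{proof}

\subsection{The Upper Bound}

The only obstacle to an upper bound is that the denominator in Lemma \ref{identity} may be small. We set aside the points of $S$ responsible for this.

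\begin{definition}\label{thin}
Let $S$ be countably $\cH^k$-rectifiable with $\sigma=\cH^k|_S$ finite. The \emph{thin part of $S$ at scale $r$} is
\[
Z_r\coloneqq\big\{s\in S:\sigma\big(B(s,2r)\big)<\tfrac12\omega_kr^k\big\}.
\]
We also put
\[
N_r\coloneqq\big\{x\in\R^n:\dist(x,S)\le r,\ \sigma\big(B(x,r)\big)<\tfrac12\omega_kr^k\big\}.
\]
\end{definition}

The set $N_r$ is Borel because $x\mapsto\sigma(B(x,r))$ is upper semicontinuous. The triangle inequality and \eqref{density} give, respectively,
\begin{gather}
Z_r\oplus B(0,r)\subseteq N_r,\label{inclusion}\\
\chi_{N_r}(x)\to0\qquad\text{if $x$ is regular or $x\notin\overline S$.}\label{vanish}
\end{gather}

\begin{proposition}[Upper bound]\label{upper}
Let $S$ be countably $\cH^k$-rectifiable with $\cH^k(S)<\infty$.
\begin{itemize}
\item[\textup{(i)}] If $C$ is a convex body and $V_r(Z_r\oplus rtC)\to0$ for every $t>0$, then \eqref{formula} holds for $C$.
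\item[\textup{(ii)}] If $V_r(Z_r\oplus rC_0)\to0$ for one set $C_0$ with nonempty interior, then \eqref{formula} holds for every convex body.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix $\varepsilon>0$ and put
\[
G\coloneqq C\oplus U(0,3\varepsilon),\qquad\delta\coloneqq\tfrac12\omega_k\varepsilon^k,\qquad A_r\coloneqq\{z\in\R^n:\sigma(z-rG)\ge\delta r^k\}.
\]
If $z\in s+rC$, then $z-rG\supseteq B(s,2\varepsilon r)$. Therefore
\[
S\oplus rC\subseteq A_r\cup(Z_{\varepsilon r}\oplus rC).
\]
The hypothesis with $t=1/\varepsilon$ gives $V_r(Z_{\varepsilon r}\oplus rC)=\varepsilon^{n-k}V_{\varepsilon r}(Z_{\varepsilon r}\oplus rC)\to0$. Next, $x+ru\in A_r$ means that $\sigma_{x,r}(u-G)\ge\delta$, so Lemma \ref{identity} yields
\[
V_r(A_r)\le\int_S\int_G\min\Big\{\frac1\delta,\frac1{\sigma_{x,r}(u-G)}\Big\}\dd u\dd\sigma(x).
\]
By bounded convergence and \eqref{projection}, we obtain $\limsup V_r(S\oplus rC)\le I_S(G)$.

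As $\varepsilon$ decreases to $0$, the sets $P_{T_x^\perp}(G)$ decrease to the compact set $P_{T_x^\perp}(C)$. Since $\cH^k(S)<\infty$, it follows that $I_S(G)\to I_S(C)$. Together with Proposition \ref{lower}, this proves \eqref{formula}.

(ii) The bounded set $tC$ is covered by finitely many, say $p$, translates of $C_0$. Thus $V_r(Z_r\oplus rtC)\le p\,V_r(Z_r\oplus rC_0)\to0$, and (i) applies.
\end{proof}

\subsection{The AFP-$k$-condition Relative to a Subspace}

We can now prove (B). The argument does not depend on the sign of $k+m-n$.

\begin{theorem}\label{thmB}
Let $S\subseteq\R^n$ be closed and countably $\cH^k$-rectifiable with $\cH^k(S)<\infty$, and let $L$ be an $m$-dimensional linear subspace. Suppose that \eqref{AFP} holds for some $\gamma>0$ and some finite Radon measure $\mu\ll\cH^k$. Then \eqref{formula} holds for every convex body $C\subseteq L$.
\end{theorem}

\begin{proof}
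Let $t>0$, choose $R$ with $tC\subseteq B(0,R)$, and let $r\in(0,1)$. Take a maximal set $X\subseteq Z_r$ whose points have mutual distances greater than $r$. It is countable, and the balls $B(x,r)$, $x\in X$, cover $Z_r$. They lie in $N_r$ by \eqref{inclusion}. No point belongs to more than $3^n$ of them, as one sees by comparing volumes, because the balls $B(x,r/2)$ are disjoint.

The set $\big(S\cap B(x,r)\big)\oplus rtC$ lies in the orthogonal product of $P_{L^\perp}\big(S\cap B(x,r)\big)$ and a ball of radius $(1+R)r$ in $L$. With $b\coloneqq\omega_m(1+R)^m$, condition \eqref{AFP} therefore gives
\[
V_r(Z_r\oplus rtC)\le b\sum_{x\in X}r^{k+m-n}\cH^{n-m}\Big(P_{L^\perp}\big(S\cap B(x,r)\big)\Big)\le\frac b\gamma\sum_{x\in X}\mu\big(B(x,r)\big)\le\frac{3^nb}\gamma\,\mu(N_r).
\]
Since $S$ is closed, \eqref{vanish} applies at $\cH^k$-almost every point of $\R^n$, hence at $\mu$-almost every point. So $\mu(N_r)\to0$ by bounded convergence, and Proposition \ref{upper}(i) applies.
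\end{proof}

\begin{rem}
For $L=\R^n$, condition \eqref{AFP} is the usual bound $\mu(B(x,r))\ge\gamma r^k$, and the assumption $\cH^k(S)<\infty$ is then automatic. Indeed, choosing $X$ in $S$ instead of $Z_r$ covers $S$ by at most $3^n\mu(\R^n)/(\gamma r^k)$ balls of radius $r$.
\end{rem}

\subsection{Compact $k$-rectifiable Sets}

To prove (A), we apply Lemma \ref{identity} to the image of Lebesgue measure under a parametrization. This measure need not be absolutely continuous with respect to $\cH^k$, but on its singular part the denominator tends to infinity.

\begin{theorem}\label{thmA}
If $S\subseteq\R^n$ is compact and $k$-rectifiable, then \eqref{formula} holds for every convex body $C$.
\end{theorem}

\begin{proof}
After extending and rescaling a parametrization, we have $S=f(F)$, where $F\subseteq\R^k$ is bounded and $f\colon\R^k\to\R^n$ is $1$-Lipschitz. In particular, $\cH^k(S)<\infty$. Let $Q\subseteq\R^k$ be the open $1$-neighborhood of $F$, and let $\nu$ be the image of $\lambda^k|_Q$ under $f$. For $r\in(0,1)$, consider the open sets
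\[
G\coloneqq U(0,\tfrac12)\qquad\text{and}\qquad A_r\coloneqq Z_r\oplus U(0,\tfrac r4).
\]
By Proposition \ref{upper}(ii), it suffices to show that $V_r(A_r)\to0$.

If $z\in A_r$, then $|z-f(a)|<r/4$ for some $a\in F$, and $f$ maps $U(a,r/4)\subseteq Q$ into $z-rG$. Hence $\nu(z-rG)\ge\omega_k(r/4)^k$. By Lemma \ref{identity},
\[
V_r(A_r)=\int_Q\int_G\frac{\chi_{A_r}\big(f(a)+ru\big)}{\nu_{f(a),r}(u-G)}\dd u\dd a,
\]
and the integrand is at most $4^k/\omega_k$. It remains to show that it tends to $0$ for almost every $a\in Q$ and every $u\in G$.

Let $S_0$ be an $\cH^k$-null Borel set containing the points of $S$ that are not regular. If the numerator is nonzero, then $f(a)\in N_r$ by \eqref{inclusion}. Since $S$ is closed, \eqref{vanish} shows that the numerator vanishes for small $r$ whenever $f(a)\notin S_0$.

By the area formula, at almost every $a\in Q\cap f^{-1}(S_0)$ the derivative $Df(a)$ exists and has a nontrivial kernel. For such $a$, the openness of $Q$ and $u-G$ and Fatou's lemma give
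\begin{align*}
\liminf_{r\to0_+}\nu_{f(a),r}(u-G)&=\liminf_{r\to0_+}\lambda^k\Big(\Big\{v:a+rv\in Q,\ \frac{f(a+rv)-f(a)}r\in u-G\Big\}\Big)\\
&\ge\lambda^k\big(\{v:Df(a)v\in u-G\}\big)=\infty.
\end{align*}
The last set has infinite measure because it is open, contains $0$, and is invariant under translations by the kernel. So the integrand tends to $0$ in this case as well.
\end{proof}

\subsection{The Case $\dim C\le n-k$}

For bodies of small dimension, the upper bound holds at every scale by the area formula. For segments, this argument appears in \cite[Section 5]{kr}.

\begin{theorem}
If $S\subseteq\R^n$ is countably $\cH^k$-rectifiable and $C$ is a convex body with $\dim C\le n-k$, then \eqref{formula} holds.
\end{theorem}

\begin{proof}
Translate $C$ into a subspace $L$ of dimension $n-k$. Take $S_i\subseteq M_i$ as in Theorem \ref{structure}(i) and put $S_0\coloneqq S\setminus\bigcup_{i\ge1}S_i$. The set $S_0\oplus rC\subseteq P_{L^\perp}(S_0)\oplus L$ is $\lambda^n$-null, since $\dim L^\perp=k$ and $\cH^k(S_0)=0$.

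The differential of the map $(x,c)\mapsto x+rc$ on $M_i\times L$ is block triangular, with Jacobian $r^{n-k}|\det(P_{T_x^\perp}|_L)|$ for almost every $x\in S_i$. Moreover, $|\det(P_{T_x^\perp}|_L)|\,\cH^{n-k}(C)=\cH^{n-k}\big(P_{T_x^\perp}(C)\big)$. The area formula on $S_i\times C$ thus gives $V_r(S_i\oplus rC)\le I_{S_i}(C)$. Summing over $i$, we get $V_r(S\oplus rC)\le I_S(C)$ for all $r>0$, and Proposition \ref{lower} finishes the proof.
\end{proof}

\section{Independence of the Convex Body}\label{secChoice}

Finally, we prove (C). If \eqref{formula} holds for one full-dimensional body, then the regular points already account for all of the volume, and none is left for the thin part.

\begin{theorem}\label{thmC}
Let $S\subseteq\R^n$ be countably $\cH^k$-rectifiable, and suppose that \eqref{formula} holds for one full-dimensional convex body $C_0$. Then it holds for every full-dimensional convex body. If $\cH^k(S)<\infty$, it holds for every convex body.
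\end{theorem}

\begin{proof}
If $\cH^k(S)=\infty$ and $C$ contains a ball, then $I_S(C)=\infty$, and \eqref{formula} follows from Proposition \ref{lower}.

Let $\cH^k(S)<\infty$. We may assume that $C_0\subseteq B(0,\frac13)$. The sets
\[
K_j\coloneqq\big\{x\in S:\sigma\big(B(x,r)\big)\ge\tfrac12\omega_kr^k\text{ for all }r\in(0,1/j)\big\},\qquad j\in\mathbb N,
\]
are relatively closed in $S$, and by \eqref{density} they increase to almost all of $S$. For $r<1/j$, the set $K_j$ misses $N_r$. By \eqref{inclusion}, the subsets $K_j\oplus rC_0$ and $Z_r\oplus rC_0$ of $S\oplus rC_0$ are then at distance at least $r/3$, so
\[
V_r(Z_r\oplus rC_0)+V_r(K_j\oplus rC_0)\le V_r(S\oplus rC_0).
\]
The hypothesis and Proposition \ref{lower}, applied to $K_j$, give
\[
\limsup_{r\to0_+}V_r(Z_r\oplus rC_0)\le I_S(C_0)-I_{K_j}(C_0)\le\omega_{n-k}\cH^k(S\setminus K_j).
\]
The right-hand side tends to $0$ as $j\to\infty$, and Proposition \ref{upper}(ii) applies.
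\end{proof}

\begin{thebibliography}{9}

\bibitem{afp}
L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{federer}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{frys1}
F.~Fry\v{s}, Existence of anisotropic Minkowski content, arXiv:2508.08156 (2025).

\bibitem{frys2}
F.~Fry\v{s}, Anisotropic lower-dimensional Minkowski content and $\mathcal S$-content, arXiv:2509.06545 (2025).

\bibitem{frys}
F.~Fry\v{s}, Anisotropic Minkowski content for countably $\mathcal H^k$-rectifiable sets, arXiv:2601.22681 (2026).

\bibitem{klm}
R.~M.~Karp, M.~Luby, N.~Madras, Monte-Carlo approximation algorithms for enumeration problems, \emph{J. Algorithms} \textbf{10} (1989), 429--448.

\bibitem{kr}
M.~Kiderlen, J.~Rataj, On the (outer) Minkowski content with lower-dimensional structuring element, arXiv:2504.03339 (2025).

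\bibitem{lv}
L.~Lussardi, E.~Villa, A general formula for the anisotropic outer Minkowski content of a set, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{146} (2016), 393--413.

\bibitem{rock}
R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
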